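# Polynomial bounds for rational preimages, and uniform boundedness of $S$-units in orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin bounded the number of rational iterated preimages of an $S$-unit, under certain rational functions of degree $d$, by $\exp(\exp(d^{20d}|S|))$. We replace this by a bound polynomial in both $d$ and $|S|$. We also prove the conjecture of Krieger, Levin, Scherr, Tucker, Yasufuku and Zieve on $S$-units in orbits, with a bound that is sharp in $|S|$ up to a logarithmic factor. Finally, we make Yap's bound for points of small canonical height effective, and use it to extend Levin's theorem on quadratic families to all degrees.

## 1. Introduction

Let $K$ be a number field, $S$ a finite set of places containing the archimedean ones, and $s=|S|$. Let $\phi\in K(x)$ have degree $d\ge2$, and put
$$\operatorname{Preim}(\phi,a,K)=\{x\in\mathbb P^1(K):\phi^j(x)=a\text{ for some }j\ge1\}.$$
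We write $h$ for the absolute logarithmic Weil height, $h(\phi)$ for the height of the coefficient vector of $\phi$ in $\mathbb P^{2d+1}$, and $\hat h$ for the canonical height of $\phi$.

### Previous results

Levin [L, Theorem 2] considered the maps
$$\phi(x)=\frac{x^d+a_{d-1}x^{d-1}+\dots+a_1x}{b_{d-1}x^{d-1}+\dots+b_1x+1}\ne x^d,\qquad a_i,b_i\in\mathcal O_S. \tag{1}$$
For $a\in\mathcal O_S^*$ he proved
$$|\operatorname{Preim}(\phi,a,K)|\le\exp(\exp(d^{20d}s)).$$
He also gave effective bounds for two types of one-parameter quadratic families with $S$-integral parameter [L, Theorem 4].

Krieger, Levin, Scherr, Tucker, Yasufuku and Zieve [K+, Conjecture 1.2] conjectured that if $\phi$ is not of the form $\beta x^{\pm d}$, then the number of $S$-units in an orbit is bounded in terms of $d$ and $s$ alone. They deduced this from the Bombieri–Lang conjecture. They proved it for special classes, including the maps (1), by Levin's theorem, and monic polynomials over $\mathcal O_S$, with a bound exponential in $s$.

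The bound of Hsia and Silverman [HS] for $S$-integers in the orbit of $\alpha$ is exponential in $s$ and depends on $h(\phi)/\hat h(\alpha)$. Yap [Y1] reduced the dependence on $s$ to $O(s^{1+\varepsilon})$ and obtained uniform bounds for polynomials. To my knowledge, the conjecture remained open for general rational functions.

Two further results bear on preimages.

- Yap [Y2], extending work of Benedetto [Be] and Looper [Lo] on polynomials, showed that a map with good reduction outside $S$ has $O_d(s\log 2s)$ rational points of small canonical height. His constants are ineffective.
- Ji and Xie [JX] proved uniform boundedness results for preimages in one-parameter families, with no dependence on $S$. They use gonality and Frey's theorem, which rests on an ineffective theorem of Faltings.

Neither result covers (1). That family has $2d-2$ parameters, and its members can have arbitrarily many bad primes outside $S$.

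### New results

Throughout, $C$ denotes an absolute, effectively computable constant.

**Theorem A.** *If $\phi$ has the form (1) and $a\in\mathcal O_S^*$, then*
$$|\operatorname{Preim}(\phi,a,K)|\le d^Cs^3\log^4(2s).$$
*More generally, for any $\phi$ not of the form $\beta x^{\pm d}$ and any $a\in\mathcal O_S^*$, the same bound holds for the cardinality of*
$$T=\{x:\text{for some }j\ge0,\ \phi^j(x)=a\text{ and }x,\phi(x),\dots,\phi^j(x)\in\mathcal O_S^*\}.$$

**Theorem B.** *If $\phi$ is not of the form $\beta x^{\pm d}$, then for every $\alpha\in\mathbb P^1(K)$,*
$$|\{\phi^i(\alpha):i\ge0\}\cap\mathcal O_S^*|\le d^Cs\log^3(2s).$$
*In particular, Conjecture 1.2 of [K+] is true.*

The following examples show that Theorem A is optimal up to the exponents, and that Theorem B is optimal in $s$ up to the logarithm.

- Take $\phi=x^2+4x$, $a=-1$, $K=\mathbb Q(\cos(\pi/(3\cdot2^k)))$, and let $S$ be the $2^k$ archimedean places. The numbers $w+w^{-1}-2$ with $w^{2^k}=e^{\pi i/3}$ are $s$ rational preimages.
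- Take $K=\mathbb Q$, $S=\{\infty,2\}$ and $\phi=a+\prod_{i=1}^d(x-2^i)$, with $a$ chosen so that $\phi(0)=0$. There are at least $d$ rational preimages.
- Take $\phi=x^2-2$, $\alpha=2\cos(2\pi/3^k)$, $K=\mathbb Q(\alpha)$, and let $S$ be the archimedean places. The orbit consists of the $s$ conjugates of the unit $\alpha$.

The third theorem needs some notation. For a place $v$, let $|\cdot|_v$ extend the usual absolute value of $\mathbb Q$ to $\mathbb C_v$, and put $n_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. Let $\epsilon_v=1$ if $v$ is archimedean and $\epsilon_v=0$ otherwise. A homogeneous lift $F=(F_1,F_2)$ of $\phi$ over $\mathbb C_v$ is *normalized* if $\operatorname{Res}F=1$. Such a lift is unique up to a root of unity. With $\|F\|_v$ the largest absolute value of its coefficients, set
$$\rho_v(\phi)=\epsilon_v+\log^+\|F\|_v,\qquad r_v=\inf_{M\in \mathrm{PGL}_2(\mathbb C_v)}\rho_v(M\phi M^{-1}),\qquad R=\sum_vn_vr_v\ge1 .$$
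Thus $r_v=0$ at finite places of potential good reduction. The quantity $R$ is comparable to the moduli height of $\phi$ [Y2, §2], although we do not use this.

**Theorem C.** *Let $v$ be any place with $r_v>0$, and put $\delta=n_vr_v/R$. Then*
$$\Big|\Big\{x\in\mathbb P^1(K):\hat h(x)\le\frac{n_vr_v}{1000d^2}\Big\}\Big|\le d^C\delta^{-1}\log(2/\delta).$$

**Corollary D.** *Let $a\in\mathbb P^1(K)$.*

*(a) Suppose $\phi$ has potential good reduction outside $S$. Then at most $d^Cs\log(2s)$ points of $\mathbb P^1(K)$ satisfy $\hat h(x)\le R/(1000d^2s)$, and*
$$|\operatorname{Preim}(\phi,a,K)|\le d^Cs\big(\log(2s)+\hat h(a)/R\big).$$

*(b) Suppose some fixed point of $\phi$ in $\mathbb P^1(\overline K)$ has multiplier $\xi$ integral over $\mathcal O_S$. Then*
$$|\operatorname{Preim}(\phi,a,K)|\le d^CsQ\log(2sQ),\qquad Q=1+\frac{h(\phi)+h(a)}{1+h(\xi)}.$$

Part (a) is an effective form of Yap's theorem, with constants polynomial in $d$.

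Part (b) contains [L, Theorem 4]. There $a,b,c$ are polynomials in $t$, and the families are $x^2+bx+c$ and $(x^2+bx)/(cx+1)$. The first has multipliers $1\pm\sqrt{(b-1)^2-4c}$, and the second has multipliers $b$ and $c$. Under Levin's hypotheses, one of these has height at least $\frac12h(t)-O(1)$. So $Q$ is effectively bounded in terms of the polynomials $a,b,c$, and the number of preimages is $O(s\log 2s)$ whenever $t$ and the coefficients of $a,b,c$ are $S$-integral. Levin's hypothesis that $a$ be constant when $c$ is constant is not needed.

These results do not prove Levin's Conjecture 1, which asks for a bound with no dependence on the finite places in $S$.

**Convention.** From now on, $U\ll V$ means $U\le d^CV$, and $O(V)$ denotes a quantity of absolute value at most $d^CV$. The absolute effective constant $C$ may change from line to line. We put $H=1+h(\phi)$.

## 2. Green's functions

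We use the Arakelov–Green functions of Baker and Rumely [BR]. Fix an embedding $\overline K\to\mathbb C_v$ for each $v$. On $\mathbb C_v^2$ use the maximum norm, and write $\wedge$ for the determinant. For a normalized lift $F$, let
$$G_v(z)=\lim_{j\to\infty} d^{-j}\log\|F^j(z)\|.$$
For $x,y\in\mathbb P^1(\mathbb C_v)$ with lifts $\tilde x,\tilde y$, define
$$\lambda_v(x,y)=-\log\frac{|\tilde x\wedge\tilde y|}{\|\tilde x\|\|\tilde y\|},\qquad u_v(x)=G_v(\tilde x)-\log\|\tilde x\|,$$
$$g_v(x,y)=-\log|\tilde x\wedge\tilde y|+G_v(\tilde x)+G_v(\tilde y)=\lambda_v(x,y)+u_v(x)+u_v(y).$$
Conjugation by $\mathrm{SL}_2(\mathbb C_v)$ preserves normalized lifts, so $g_v$ does not depend on the coordinate. For a finite set $Y$, let $E_v(Y)$ be the sum, and $\bar g_v(Y)$ the mean, of $g_v(x,y)$ over ordered pairs of distinct points of $Y$.

The product formula gives
$$\sum_vn_v\log\|F\|_v=h(\phi),\qquad \sum_vn_vu_v(x)=\hat h(x)-h(x)\quad(x\in\mathbb P^1(K)). \tag{2}$$
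Hadamard's inequality for the Sylvester matrix gives $\log\|F\|_v\ge-\frac12\epsilon_v\log(d+1)$. Hence
$$R\le\sum_vn_v\rho_v\le dH. \tag{3}$$

**Lemma 1.** *There is a number $B$ with $1\le B\ll1$ such that the following hold at every place.*

- **(G0)** $|u_v|\le B\rho_v$. *In particular, $|\hat h-h|\ll H$ on $\mathbb P^1(\overline K)$.*
- **(G1)** $g_v(x,y)\ge-Br_v$.
- **(G2)** $g_v(x,z)\ge\min\{g_v(x,y),g_v(y,z)\}-Br_v$.
- **(G3)** $g_v(\phi(x),y)=\sum_{\phi(z)=y}g_v(x,z)$, *counted with multiplicity.*
- **(G4)** $\bar g_v(Y)\ge-Br_v(\log N)/N$ *if $|Y|=N\ge2$.*

*Moreover, if $\mathcal P$ is a finite $\operatorname{Gal}(\overline K/K)$-stable set of pairs of distinct points, then*

- **(G5)** $\displaystyle\sum_vn_v\sum_{(x,y)\in\mathcal P}g_v(x,y)=\sum_{(x,y)\in\mathcal P}(\hat h(x)+\hat h(y))$.

These facts are known apart from the dependence on $d$. In particular, (G4) is Baker's inequality [Ba]; see also [Y2, §3]. We include a proof to track the constants.

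*Proof.* Each coordinate $z_i$ satisfies an identity $z_i^{2d-1}=A_1F_1+A_2F_2$, where the coefficients of $A_1,A_2$ are signed minors of the Sylvester matrix. Therefore
$$((2d)!)^{-\epsilon_v}\|F\|^{1-2d}\le\|F(z)\|/\|z\|^d\le(d+1)^{\epsilon_v}\|F\|.$$
Telescoping gives (G0). We also have
$$\lambda_v\ge-\epsilon_v,\qquad\lambda_v(x,z)\ge\min\{\lambda_v(x,y),\lambda_v(y,z)\}-\epsilon_v. \tag{4}$$
This gives (G1) and (G2) with $O(\rho_v)$ in place of $Br_v$. Now take the infimum over coordinates. Statement (G5) follows from (2) and the product formula, applied over a Galois extension containing the points.

For (G3), we may assume $\tilde y=(0,1)$. Write $F(z)\wedge\tilde y=F_1(z)=\prod_{i=1}^d(z\wedge\tilde z_i)$. Then $F(\tilde z_i)=F_2(\tilde z_i)\tilde y$ and $\prod_iF_2(\tilde z_i)=\pm\operatorname{Res}F=\pm1$. Since $G_v\circ F=dG_v$, we get $\sum_iG_v(\tilde z_i)=G_v(\tilde y)$, and (G3) follows.

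For (G4), first let $N=d^k$. Consider the $N$ forms of degree $N-1$
$$P=\prod_{j=0}^{k-1}M_j\circ F^j,$$
where each $M_j$ is a monomial of degree $d-1$.

Over any field in which $\operatorname{Res}F\neq0$, these are a basis of the forms of degree $N-1$. By induction on $k$, it suffices to exclude a nontrivial relation $\sum_lA_lF_1^lF_2^{t-l}=0$ with forms $A_l$ of degree $d-1$. In such a relation, $F_1$ would divide the first nonzero $A_l$, which is impossible.

So the determinant of this basis relative to the monomials is a unit of $\mathbb Z[\text{coefficients of }F][1/\operatorname{Res}]$. As the resultant is irreducible, the determinant is a power of $\operatorname{Res}F$ up to sign. For normalized $F$ and $Y=\{x_1,\dots,x_N\}$, Vandermonde's formula gives
$$\det(P(\tilde x_i))_{P,i}=\pm\prod_{i<j}\tilde x_i\wedge\tilde x_j .$$
By (G0), $\log|P(z)|\le(N-1)G_v(z)+O(k\rho_v)$. Expanding the determinant gives $-E_v(Y)\ll\rho_vN\log N$.

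For general $N\ge d$, average over subsets of size $d^k\in(N/d,N]$. For $N<d$, use (G1). Finally take the infimum over coordinates and enlarge $B$. ∎

## 3. Small points cannot be separated by a wide annulus

The strategy of playing one place against (G4) at all the others comes from [Ba] and [Be]. We use it in the following form.

**Lemma 2.** *Let $X\subset\mathbb P^1(K)$ be a finite set on which $\hat h\le\tau$. Let $v$ be a place, let $N\ge2$, and put $e(N)=2\tau+BR(\log N)/N$.*

*(a) If $Y\subset X$ has $N$ or $2N$ elements, then $n_v|\bar g_v(Y)|\le e(N)$.*

*(b) Let $\zeta$ be a coordinate on $\mathbb P^1(\mathbb C_v)$ that is finite on $X$. Let $A,A'\subset X$ be disjoint sets of size $N$. Suppose $|\zeta|\le t$ on $A$ and $|\zeta|\ge te^\mu$ on $A'$, where $t>0$. Then*
$$n_v\mu\le8e(N)+3n_v\epsilon_v.$$

*Proof.* (a) By (G5), $\sum_wn_w\bar g_w(Y)\le2\tau$. By (G4), $\bar g_w(Y)\ge-Br_w(\log N)/N$ for every $w$. Together these give both bounds.

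(b) We may assume $\mu>3\epsilon_v$. Identify points with their $\zeta$-coordinates, and take $x\ne x'$ in $A$ and $y\ne y'$ in $A'$. Then
$$|x-x'|\le2^{\epsilon_v}t,\qquad\frac{|y-y'|}{|yy'|}\le\frac{2^{\epsilon_v}}{te^\mu},\qquad|x-y||x'-y'|\ge4^{-\epsilon_v}|yy'|.$$
Hence
$$g_v(x,x')+g_v(y,y')-g_v(x,y)-g_v(x',y')=-\log\frac{|x-x'||y-y'|}{|x-y||x'-y'|}\ge\mu-3\epsilon_v .$$
Let $I$ be the mean of $g_v$ on $A\times A'$. Averaging gives $\mu-3\epsilon_v\le\bar g_v(A)+\bar g_v(A')-2I$. Also
$$2N^2I=E_v(A\cup A')-E_v(A)-E_v(A'),$$
so $n_v|I|\le3e(N)$ by (a). The claim follows. ∎

## 4. Proofs of Theorem C and Corollary D

*Proof of Theorem C.* Write $g=g_v$ and $\epsilon=\epsilon_v$, and put
$$\eta=\frac{r_v}{250d},\qquad\theta=8\eta+3\epsilon .$$
Let $X$ be the set in the theorem, which is finite by Northcott's theorem. Put $X'=X\cup\phi(X)$. Then $\hat h\le\tau:=n_v\eta/4$ on $X'$.

Let $N\ge3$ be least with $BR(\log N)/N\le n_v\eta/2$. Then $e(N)\le n_v\eta$ and $N\ll\delta^{-1}\log(2/\delta)$. We must show $|X|\ll N$, so we may assume $|X'|>2N$.

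**Step 1: generic pairs.** Fix $q\in\mathbb P^1(\mathbb C_v)\setminus X'$. For $p\in X'$, choose a coordinate $\zeta$ with $\zeta(p)=0$ and $\zeta(q)=\infty$. Then $g(x,p)-g(x,q)=-\log|\zeta(x)|+\text{const}$.

Order $X'$ by $|\zeta|$, and let $V(p)$ consist of the first $N$ and the last $N$ points. Note that $p\in V(p)$. By Lemma 2(b), there is a real number $b(p)$ with
$$|g(x,p)-g(x,q)-b(p)|\le\theta\qquad(x\in X'\setminus V(p)).$$
Call a pair $x,y\in X'$ *generic* if $x\notin V(y)$ and $y\notin V(x)$. Put $\gamma(x)=\frac12(g(x,q)+b(x))$. By the symmetry of $g$,
$$|g(x,y)-\gamma(x)-\gamma(y)|\le\theta\quad\text{for generic pairs.} \tag{5}$$
A subset $U\subset X'$ has at most $4N|U|$ non-generic ordered pairs, including the diagonal. By Turán's theorem, $U$ contains at least $|U|/(4N)$ pairwise generic points.

**Step 2: the case $\epsilon=1$ and $\eta\le1$.** Here $\theta\le11$. By (5), every cross-ratio of four pairwise generic points has absolute value in $[e^{-44},e^{44}]$. Send three points of a pairwise generic set to $0,1,\infty$. The other points are complex numbers of modulus at most $e^{44}$, with mutual distances at least $e^{-88}$. Their number is therefore absolutely bounded, and $|X'|\ll N$.

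From now on we may assume $\epsilon\le\eta$, so that $\theta\le11\eta$.

**Step 3: $|\gamma|\le2\theta$ outside $O(N)$ points.** Let $U_-=\{x\in X':\gamma(x)<-\theta\}$. Choose $2\le M\ll1$ with $Br_v(\log M)/M\le\eta$. By (5), a pairwise generic $M$-subset of $U_-$ would have $\bar g<-\eta$, contrary to (G4). So $|U_-|<4NM$.

Let $U_+=\{x\in X':\gamma(x)>2\theta\}$, and suppose $|U_+|\ge24N$. Then at least half of the ordered triples from $U_+$ are pairwise generic. So there are a generic pair $p,p'$ and an $N$-subset $Y\subset U_+$ whose points are generic with both $p$ and $p'$. For distinct $x,y\in Y$, the Plücker relation and (5) give
$$\begin{aligned}g(x,y)&\ge\min\{g(x,p)+g(y,p'),\ g(x,p')+g(y,p)\}-g(p,p')-\epsilon\\&\ge\gamma(x)+\gamma(y)-3\theta-\epsilon>\eta .\end{aligned}$$
This contradicts Lemma 2(a). So $|U_+|<24N$.

**Step 4: interpolation.** Choose $x_0,\dots,x_{d+2}$ independently and uniformly from $X$. Each $x_i$ and each $\phi(x_i)$ takes a given value with probability at most $d/|X|$. So, unless $|X|\ll N$, some choice has both of the following properties:

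- no $x_i$ or $\phi(x_i)$ lies in $U_+\cup U_-$;
- for $i\ne j$, the pairs $(x_i,x_j)$ and $(\phi(x_i),x_j)$ are generic.

On all these pairs, $|g|\le5\theta\le55\eta$. Choose lifts with $|G_v(\tilde x_i)|\le\eta$, which is possible because $|\mathbb C_v^*|$ is dense in $\mathbb R_{>0}$. For $i\neq j$ we get
$$\big|\log|\tilde x_i\wedge\tilde x_j|\big|\le57\eta,\qquad\log|F(\tilde x_i)\wedge\tilde x_j|\le(56+d)\eta .$$
Pass to the basis $\tilde x_{d+1},\ \tilde x_{d+2}/(\tilde x_{d+1}\wedge\tilde x_{d+2})$. It has determinant $1$, so $F$ remains normalized. In this basis, for $0\le i\le d$,
$$\log\|\tilde x_i\|\le114\eta,\qquad\log\|F(\tilde x_i)\|\le(113+d)\eta\le58d\eta .$$
Lagrange's formula
$$F(z)=\sum_{i=0}^dF(\tilde x_i)\prod_{0\le j\le d,\ j\ne i}\frac{z\wedge\tilde x_j}{\tilde x_i\wedge\tilde x_j}$$
now gives
$$\log\|F\|\le58d\eta+171d\eta+\epsilon\log((d+1)2^d)\le231d\eta .$$
Thus $r_v\le\epsilon+231d\eta<250d\eta=r_v$, a contradiction. Hence $|X|\ll N$. ∎

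*Proof of Corollary D.* If $\phi^j(x)=a$ and $\hat h(x)>\tau$, then $d^j<\hat h(a)/\tau$. There are at most $2\hat h(a)/\tau$ such points. So Theorem C gives, for every $v$ with $r_v>0$,
$$|\operatorname{Preim}(\phi,a,K)|\ll\frac{R}{n_vr_v}\log\frac{2R}{n_vr_v}+\frac{\hat h(a)}{n_vr_v}. \tag{6}$$

(a) Some $v\in S$ has $n_vr_v\ge R/s$. Apply Theorem C and (6) at this place.

(b) Work at any place $v$ and in any coordinate. Choose a lift $\tilde p$ of the fixed point and a vector $\tilde q$, both of norm $1$, with $\tilde p\wedge\tilde q=1$. If $F(\tilde p)=t\tilde p$, then
$$\xi=(\tilde p\wedge DF(\tilde p)\tilde q)/t.$$
Since $\log|t|=(d-1)G_v(\tilde p)=O(\rho_v)$, we get $\log^+|\xi|_v\ll\rho_v$. Multipliers are invariant under conjugation, so $\log^+|\xi|_v\ll r_v$. The same holds for every $K$-conjugate of $\xi$.

As $\xi$ is integral over $\mathcal O_S$, it follows that $1+h(\xi)\ll\sum_{v\in S}n_vr_v$. So some $v\in S$ has $n_vr_v\gg(1+h(\xi))/s$. Also $R+\hat h(a)\ll H+h(a)\le Q(1+h(\xi))$. Now apply (6). ∎

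## 5. $S$-units of small canonical height

The next lemma says that few points are small for both $h$ and $\hat h$. It is in the spirit of the lower bounds for the Arakelov–Zhang pairing in [DKY].

**Lemma 3.** *There is an integer $N_0\ll1$ with the following property. If $N_0$ distinct points of $\mathbb P^1(K)$ satisfy $h(x)\le W$ and $\hat h(x)\le W$, then $H\ll W+1$.*

*Proof.* Put $m_v=\sup u_v$, the supremum being over $\mathbb P^1(\mathbb C_v)$.

**Step 1.** We show that
$$\log\|F\|_v\le2(d+1)m_v+d\epsilon_v. \tag{7}$$
Take $x_1,\dots,x_N,y_1,\dots,y_N\in\mathbb C_v$ of absolute value $1$, and choose a preimage $y_j'$ of each $y_j$. Apply (G4) to the $2N$ points $x_i,y_j'$; the inequality is trivial if two of them coincide. Average over the $d^N$ choices of preimages, counted with multiplicity. By (G3), the result is
$$\sum_{i\ne j}g_v(x_i,x_j)+\frac1d\sum_{i\ne j}g_v(y_i,y_j)+\frac2d\sum_{i,j}g_v(\phi(x_i),y_j)\ge-2Br_vN\log(2N).$$
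For $|x|=|y|=1$ we have
$$g_v(x,y)\le-\log|x-y|+2m_v,$$
$$g_v(\phi(x),y)\le-\log|F_1(x,1)-yF_2(x,1)|+(d+1)m_v .$$

If $v$ is finite, the residue field of $\mathbb C_v$ is infinite. We can therefore arrange that $|x_i-x_j|=|y_i-y_j|=1$ for $i\neq j$, and that $|F_1(x_i,1)-y_jF_2(x_i,1)|=\|F\|$ for all $i,j$.

If $v$ is archimedean, integrate each variable over the unit circle. The mean of $\log|x-y|$ is $0$. By Jensen's formula and Mahler's bound for the coefficients of a polynomial, the mean of $\log|F_1(x,1)-yF_2(x,1)|$ is at least $\log\|F\|-d\log2$.

In both cases, dividing by $N^2$ and letting $N\to\infty$ gives
$$2m_v\Big(1+\frac1d\Big)+\frac2d\big((d+1)m_v-\log\|F\|+d\epsilon_v\big)\ge0.$$
This is (7).

**Step 2.** Let $n=d^j$ be the least power of $d$ with $n\ge20Bd(d+1)$, and put $N_0=n^2$. Let $X$ be the given set of $N_0$ points, and put
$$\Lambda_v=\sum_{x,y\in X,\ x\ne y}(\lambda_v(x,y)+\epsilon_v).$$
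Each term is nonnegative by (4), and $\sum_vn_v\Lambda_v\le n^4(2W+1)$. We claim that
$$\frac1{N_0}\sum_{x\in X}u_v(x)\ge m_v-\frac{5B\rho_v}n-\epsilon_v-\Lambda_v. \tag{8}$$
If $\rho_v=0$, then $u_v=0$ and this is clear.

Otherwise, choose a vector $z_0$ of norm $1$ with $G_v(z_0)\ge m_v-B\rho_v/n$. By (G0), $|G_v-\frac1n\log\|F^j\||\le B\rho_v/n$ pointwise. So some component $P$ of $F^j$ has $\frac1n\log|P(z_0)|\ge m_v-2B\rho_v/n$. Factor
$$P(z)=b\prod_{i=1}^n(z\wedge\tilde w_i),\qquad\|\tilde w_i\|=1 .$$
Then $|b|\ge2^{-n\epsilon_v}|P(z_0)|$. Hence every $x$ satisfies
$$u_v(x)\ge m_v-3B\rho_v/n-\epsilon_v-\max_i\lambda_v(x,w_i).$$
For each $i$, discard one point of $X$ that maximizes $\lambda_v(\cdot,w_i)$. By (4), every remaining point satisfies $\lambda_v(x,w_i)\le\Lambda_v$ for all $i$. The discarded points form a proportion at most $1/n$ of $X$, and they satisfy $u_v\ge m_v-2B\rho_v$. This proves (8).

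Sum (8) with weights $n_v$, and use (2), (3) and (7). We obtain
$$W\ge\frac{h(\phi)-d}{2(d+1)}-\frac{H}{4(d+1)}-1-n^4(2W+1).$$
Hence $H\ll W+1$. ∎

Call $\phi$ *reduced* if it has least height among the maps $\phi(\omega x)/\omega$ with $\omega\in\mathcal O_S^*$. By Northcott's theorem, this minimum is attained.

**Proposition 4.** *If $\phi$ is reduced, there is $\tau\gg H/s$ such that at most $O(s\log^2(2s))$ elements of $\mathcal O_S^*$ satisfy $\hat h(x)\le\tau$.*

*Proof.* For the moment let $\tau>0$ be arbitrary. Let $X$ be the set of $S$-units with $\hat h\le\tau$, and put $L=|X|$. We may assume $L\ge4s+4N_0$.

For $v\in S$, list the numbers $\log|x|_v$, $x\in X$, as $\ell_1\le\dots\le\ell_L$. Let $\nu_v$ be a median. Lemma 2(b) with $N=j$ gives
$$n_v(\ell_{L+1-j}-\ell_j)\le8e(j)+3n_v\epsilon_v\qquad(2\le j\le L/2).$$
Summing over $j$ and using (3), we get
$$n_v\sum_{j=2}^{L-1}|\ell_j-\nu_v|\ll L\tau+H\log^2L+Ln_v\epsilon_v .$$
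For each $v\in S$, remove from $X$ the two points giving $\ell_1$ and $\ell_L$. At least $L/2$ points remain. On them, the function
$$w(x)=\sum_{v\in S}n_v\big|\log|x|_v-\nu_v\big|$$
has mean $O(W)$, where
$$W=1+s\tau+\frac{sH\log^2L}{L}.$$
So at least $L/4\ge N_0$ points have $w(x)\ll W$.

Let $\omega$ be one of these points, and put $\psi(x)=\phi(\omega x)/\omega$. For each of these points $x$, the quotient $x/\omega$ is an $S$-unit, so
$$h(x/\omega)\le w(x)+w(\omega)\ll W,\qquad\hat h_\psi(x/\omega)=\hat h_\phi(x)\le W.$$
Apply Lemma 3 to $\psi$. Since $\phi$ is reduced,
$$H\le1+h(\psi)\le B'\Big(1+s\tau+\frac{sH\log^2L}L\Big),$$
where $B'\ll1$ depends only on $d$.

If $H\ge3B'$, take $\tau=H/(3B's)$. Then $L/\log^2L\le3B's$, so $L\ll s\log^2(2s)$.

If $H<3B'$, then $R\ll1$. Some archimedean place has $n_vr_v\ge n_v\ge1/s$. Theorem C at that place gives the result with $\tau=1/(1000d^2s)\gg H/s$. ∎

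## 6. $S$-units of large canonical height

Following Silverman [Si], [HS] and [Y1], we pull back by an iterate and apply Roth's theorem. We apply it at one place at a time, and let the iterate depend on the place. We need the following quantitative form.

**Theorem (Evertse–Ferretti).** *Let $v$ be a place of $K$, and let $z\in\mathbb P^1(\overline K)$ have degree at most $\Delta$ over $K$. The number of $x\in\mathbb P^1(K)$ with*
$$n_v\lambda_v(x,z)\ge3h(x),\qquad h(x)\ge\max\{h(z),\log4\} \tag{9}$$
*is at most $10^9\,2^{18}\log(6\Delta)\log\log(6\Delta)$.*

This is [EF, Theorem 3.1] in two variables, with the single place $v$, exponents $(-3,0)$ and $\varepsilon=1$. The linear forms are $X_1-zX_2,\ X_2$ if $|z|_v\le1$, and $X_2-z^{-1}X_1,\ X_1$ otherwise.

**Proposition 5.** *Suppose $\phi$ is not of the form $\beta x^{\pm d}$. Let $k$ be least with $d^k\ge120d^2s$. There is $H_1\ll sH\log(2s)$ such that the set*
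$$\mathcal Y=\{y\in\mathcal O_S^*\cap\phi^k(\mathbb P^1(K)):\hat h(y)\ge H_1\}$$
*has $O(s\log^3(2s))$ elements.*

*Proof.* Take $H_1=d^{C_1}sH\log(2s)$, where $C_1$ is a sufficiently large absolute constant. The implied constants below do not depend on $C_1$. Note that $d^k\ll s$ and $k\ll\log(2s)$.

**Step 1: the preimages of $0$.** The points with finite backward orbit form a totally invariant set with at most two elements. By hypothesis, this set is not $\{0,\infty\}$. Conjugating by $1/x$ if necessary, we may assume that $0$ has infinite backward orbit.

Let $Z_j$ be the set $\phi^{-j}(0)\subset\mathbb P^1(\overline K)$, without multiplicities. Then $|Z_0\cup Z_1\cup Z_2|\ge3$. The Riemann–Hurwitz formula for $\phi^{k-2}$ gives $|Z_{k-2}\cup Z_{k-1}\cup Z_k|\ge d^{k-2}$. The sizes $|Z_j|$ are nondecreasing. So, with $Z=Z_k$ and $n=|Z|$,
$$d^k/(3d^2)\le n\le d^k .$$
Every $z\in Z_j$ has degree at most $d^j$ over $K$, and satisfies $\hat h(z)=d^{-j}\hat h(0)$ and $h(z)\ll H$.

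**Step 2: the nearest preimage.** Let $y\in\mathcal Y$, and write $y=\phi^k(x)$ with $x\in\mathbb P^1(K)$. Then $x\notin Z$. For $v\in S$, let $z_v\in Z$ maximize $g_v(x,\cdot)$. We prove the following analogue of the Lewis–Mahler inequality:
$$\sum_{v\in S}n_vg_v(x,z_v)\ge\frac{\hat h(y)}{6d^2}. \tag{10}$$
By (G5),
$$\sum_vn_v\sum_{z\in Z}g_v(x,z)\ge n\hat h(x)\ge\frac{\hat h(y)}{3d^2}. \tag{11}$$

If $v\notin S$, then $\lambda_v(y,0)=0$. By (G3), (G1) and (G0),
$$\sum_{z\in Z}g_v(x,z)\le g_v(y,0)+d^kBr_v\ll s\rho_v .$$
So these places contribute at most $O(sH)$ to (11).

If $v\in S$ and $z\ne z_v$, then (G2) gives $g_v(x,z)\le g_v(z_v,z)+Br_v$. Applying (G4) to $Z\setminus\{z_v\}$, we get
$$\begin{aligned}\sum_{z\ne z_v}g_v(x,z)&\le\tfrac12\big(E_v(Z)-E_v(Z\setminus\{z_v\})\big)+nBr_v\\&\le\tfrac12\big(E_v(Z)+Br_vn\log n\big)+nBr_v .\end{aligned}$$
By (G4), the last expression is nonnegative at every place. We may therefore bound its weighted sum over $S$ by its weighted sum over all places. By (G5),
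$$\sum_vn_vE_v(Z)=2(n-1)\sum_{z\in Z}\hat h(z)\le2n\hat h(0)\ll nH .$$
So the terms with $v\in S$ and $z\ne z_v$ contribute at most $O(sH\log(2s))$ to (11). Since $\hat h(y)\ge H_1$, inequality (10) follows.

**Step 3: one iterate for each place.** Put $t_v=n_vg_v(x,z_v)/\hat h(y)$, and let
$$S_y=\{v\in S:t_v\ge10d^{-k}\}.$$
Since $10sd^{-k}\le1/(12d^2)$, inequality (10) gives $\sum_{v\in S_y}t_v\ge1/(12d^2)$.

For $v\in S_y$, let $j(v)\in\{0,\dots,k\}$ be least with $t_v\ge10d^{-j(v)}$. Either $j(v)=0$ or $d^{-j(v)}>t_v/(10d)$. Hence
$$\sum_{v\in S_y}d^{-j(v)}\ge\frac1{120d^3}. \tag{12}$$

Fix $v\in S_y$ and write $j=j(v)$. Put $x'=\phi^{k-j}(x)$ and $z'=\phi^{k-j}(z_v)\in Z_j$. By (G3) and (G1), any two points $p,q$ satisfy $g_v(\phi(p),\phi(q))\ge g_v(p,q)-dBr_v$. Together with (G0), this gives
$$n_v\lambda_v(x',z')\ge t_v\hat h(y)-O(kH)\ge10\hat h(x')-O(H\log(2s)).$$
Moreover $\hat h(x')\ge d^{-k}H_1$, $|\hat h(x')-h(x')|\ll H$ and $h(z')\ll H$. So, for $C_1$ large enough, the pair $(x',z')$ satisfies (9) at $v$.

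**Step 4: counting.** Give each triple $(v,j,z')$ with $v\in S$, $0\le j\le k$ and $z'\in Z_j$ the weight $d^{-j}$. The total weight of all triples is at most $s(k+1)$.

By (12), Step 3 attaches to each $y\in\mathcal Y$ triples of total weight at least $1/(120d^3)$. By the Evertse–Ferretti theorem, a given triple allows only $O(\log^2(2s))$ points $x'$, and $x'$ determines $y=\phi^j(x')$. Therefore
$$|\mathcal Y|\ll s(k+1)\log^2(2s)\ll s\log^3(2s).\qquad\blacksquare$$

## 7. Proofs of Theorems A and B

Suppose first that $\phi$ has the form (1). A $K$-rational preimage of an $S$-unit $y$ is a root of a monic polynomial over $\mathcal O_S$ with constant term $-y$, so it is an $S$-unit. This observation is Levin's. It shows that $\operatorname{Preim}(\phi,a,K)\subset T$. So only the general statement of Theorem A needs proof.

That statement and Theorem B are invariant under conjugation by $x\mapsto\omega x$ with $\omega\in\mathcal O_S^*$. We may thus assume that $\phi$ is reduced. Take $\tau$ from Proposition 4, and $k$, $H_1$, $\mathcal Y$ from Proposition 5. Let $m\ge k$ be least with $d^m\tau\ge H_1$. Then
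$$d^m\ll s^2\log(2s),\qquad m\ll\log(2s).$$

*Proof of Theorem A.* By Proposition 4, only $O(s\log^2(2s))$ points of $T$ have $\hat h\le\tau$. Let $x\in T$ have $\hat h(x)>\tau$, and let $j$ be as in the definition of $T$. At most $2d^m$ points have $j\le m$. If $j>m$, then $\phi^m(x)\in\mathcal Y$, which leaves at most $d^m|\mathcal Y|$ possibilities for $x$. Hence
$$|T|\ll s\log^2(2s)+d^m(2+|\mathcal Y|)\ll s^3\log^4(2s).\qquad\blacksquare$$

*Proof of Theorem B.* By Proposition 4, the orbit contains only $O(s\log^2(2s))$ $S$-units with $\hat h\le\tau$. If the orbit has a point with $\hat h>\tau$, let $\phi^{i_0}(\alpha)$ be the first one. Every $S$-unit $\phi^i(\alpha)$ with $i\ge i_0+m$ lies in $\mathcal Y$. So the number of $S$-units in the orbit is at most
$$O(s\log^2(2s))+m+|\mathcal Y|\ll s\log^3(2s).\qquad\blacksquare$$
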